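\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\bar{\theta}}
\newcommand{\eb}{\bar{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{\bfseries Efficient Climate Disclosure without Log-Concavity:
Thresholds versus Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How complicated must an efficient climate disclosure policy be?
Li (2024) shows that a single threshold attains the whole emission-profit
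frontier when profit is affine in the firm's type and the type density is
log-concave. I drop both hypotheses. With affine profit and any continuous
density, a threshold and $\kappa$ pooled bands suffice, where $\kappa$ counts
the stretches on which the density's rate of decay falls. With general profit,
$2\kappa$ bands suffice, for an analogous index $\kappa$. Both bounds are
attained for every finite $\kappa$. An efficient outcome can need arbitrarily
many bands even when every weighted sum of the two objectives has a maximizer
with at most one.
\end{abstract}

{\bfseries Keywords:} Carbon disclosure, Delegation, Monotone persuasion.

{\bfseries JEL classification:} D82; G18; Q58.

\section{Introduction}

A regulator who decides what investors learn about emissions also decides which
emission cuts a firm can take credit for. If a range of emissions is reported as
one category, no firm chooses a level inside it. Some firms move down and others
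move up, and all that move lose profit. Li (2024) studies this trade-off. His
main theorem says that every efficient outcome is reached by a threshold policy,
which reports emissions exactly up to some level and pools the rest. The theorem
assumes that profit is affine in the firm's private type and that the type
density is smooth and log-concave.

Some such assumption is needed. Let emissions range over $[0,10]$, and let a firm
lose the squared distance between its emission and its ideal level. The ideal is
$6$ or $9$ with equal probability, and ties go to the lower emission. Suppose the
regulator pools $(4,8]$ into one category and $(8,10]$ into another. The two
types then emit $4$ and $8$, so mean emission is $6$ and mean loss is $2.5$. A
single threshold below $8$ drives the second type up to $10$. To reach a mean
emission of $6$, it must therefore be set at $2$, and the mean loss is $8.5$.

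I call a pooled interval such as $(4,8]$, which stops short of the top, a
\emph{band}. This paper determines how many bands efficiency can require.

Theorem~\ref{thm:affine} keeps affine profits and allows any continuous density
$f$. For smooth positive $f$, let $\kappa$ be the number of separate stretches on
which $\max\{-f'/f,0\}$ falls. Every policy is weakly dominated by one with at
most $\kappa$ bands, and no smaller bound holds for any value of $\kappa$. Li's
theorem is contained in the case $\kappa=0$, which is also necessary if
thresholds are to suffice for all affine profits.

Theorem~\ref{thm:general} also drops the functional form, and does not require
single crossing. The index is now computed from the emissions added per unit of
profit when one more level is disclosed. The optimal bound is then $2\kappa$. One
consequence is that Li's conclusion extends to a class of firms with privately
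known productivity.

The difficulty is that the set of emission-profit pairs is not known in advance
to be convex, so it is not enough to maximize weighted sums.
Proposition~\ref{prop:weighted} shows how much that approach can miss: every
weighted sum may have a maximizer with at most one band while some efficient
outcome needs any prescribed number. I work directly with Pareto dominance.

The model is a delegation problem with an outside option. Kolotilin and
Zapechelnyuk (2019) show that such problems are equivalent to persuasion with
monotone partitions. Zapechelnyuk (2020) and Xiao (2024) obtain threshold rules
for quality ratings when a density, or a virtual density, is single-peaked.
Kolotilin, Mylovanov and Zapechelnyuk (2022) show that upper censorship is
optimal for all priors exactly when the sender's marginal utility is
quasiconcave. The case $\kappa=0$ of Theorem~\ref{thm:affine} is largely a
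translation of their result, and its sufficiency half is implicit in Li's
appendix for smooth densities.

The closest work beyond that case is Kolotilin, Li and Zapechnyuk\-\relax%
\footnote{That is, Kolotilin, Li and Zapechelnyuk (2024).}, who show that two
pooling intervals suffice for a single concave-convex-concave objective.
Proposition~\ref{prop:weighted} gives the corresponding bound for any number of
changes in curvature. Theorems~\ref{thm:affine} and~\ref{thm:general} go further
by treating the whole frontier and nonaffine preferences. The Lagrangian
conditions of Amador and Bagwell (2013), extended to discontinuous allocations by
Amador, Bagwell and Carpizo (2025), instead verify a given candidate for a given
objective.

Several of my tools are borrowed. Comparing delegation sets by adding and
removing actions goes back at least to Alonso and Matouschek (2008), and
Kolotilin, Li and Zapechelnyuk (2024) argue by merging adjacent pools. Writing
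payoffs as linear functionals of indirect utility follows, among others, Kleiner
(2022). The ironing step is in the spirit of Myerson (1981) and uses the
pool-adjacent-violators algorithm of Ayer et al.\ (1955).

\section{Model}

The setting is that of Li (2024). A firm chooses an emission level
$e\in E=[0,\eb]$. Its private type $\theta$ has distribution $F$, with a density
$f$ that is continuous on its support $\Theta=[\tl,\tu]$. A disclosure policy is
a partition of $E$, and investors see the cell that contains $e$. Profit
$\tilde\pi(\theta,e,\tilde e)$ rises with $e$ and falls with the emission
$\tilde e$ that investors infer. Li shows that in equilibrium the firm maximizes
$\pi(\theta,e)=\tilde\pi(\theta,e,e)$ over the levels that are largest in their
cells. I start from this reduction and consider policies under which the maximum
is attained.\footnote{Every $\pi\in C^1(\Theta\times E)$ arises in this way: take
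$\tilde\pi=\pi(\theta,e)+K(e-\tilde e)$ with $K$ large. My examples therefore
specify only $\pi$.}

\begin{assumption}\label{as:basic}
\leavevmode
\begin{enumerate}
\item $\pi$ is continuous, is $C^2$ in the interior of $\Theta\times E$, and is
strictly concave in $e$;
\item $\pi(\theta,0)<\pi(\theta,\eb)$ for all $\theta$;
\item for any $x<y$, the types indifferent between $x$ and $y$ have probability
zero.
\end{enumerate}
\end{assumption}

This assumption is maintained throughout. The first two parts are Li's. The third
holds automatically in his main theorem, except in the trivial case where the
type does not affect choices.

Let $\Gamma$ denote expected emission and $\Pi$ expected profit. One policy
\emph{weakly dominates} another if its $\Gamma$ is no higher and its $\Pi$ is no
lower. A policy, or its pair $(\Gamma,\Pi)$, is \emph{efficient} if every policy
that weakly dominates it induces the same pair.

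\subsection{Implementability}

A \emph{menu} is a closed set $M\subset E$ containing $0$ and $\eb$. Its
\emph{gaps} are the components of $E\setminus M$. Write
$U_M(\theta)=\max_{e\in M}\pi(\theta,e)$, and let $e_M(\theta)$ be the least
maximizer. The space $\M$ of menus is compact in the Hausdorff metric, and finite
menus are dense in it.

\begin{lemma}\label{lem:menus}
Policies and menus induce the same pairs $(\Gamma,\Pi)$. Almost every type has a
unique optimum in a given menu, and $\Gamma$ and $\Pi$ are continuous on $\M$.
\end{lemma}

\begin{proof}
By strict concavity, a type with two optima in $M$ is indifferent between the
ends of a gap. There are countably many gaps, so such types are null. If
$M_n\to M$, then $U_{M_n}\to U_M$ uniformly and $e_{M_n}\to e_M$ wherever the
optimum in $M$ is unique. This gives continuity.

A menu $M$ is implemented by reporting $\min\{x\in M:x\ge e\}$. Conversely, given
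a policy, take the closure of the set of levels that are largest in their cells,
and add $0$. This menu leaves every type's maximal profit unchanged, and hence
almost every type's choice.
\end{proof}

\begin{definition}[Bands]
A \emph{band} is a gap whose right end is below $\eb$. Let $\M_k$ be the set of
menus with at most $k$ bands. These are the menus
\[
[0,t_1]\cup[t_2,t_3]\cup\dots\cup[t_{2k},t_{2k+1}]\cup\{\eb\},
\qquad 0\le t_1\le\dots\le t_{2k+1}\le\eb .
\]
\end{definition}

Each $\M_k$ is compact, and $\M_0$ consists of the threshold policies.

\section{The Price of Transparency}\label{sec:price}

The functionals $\Gamma$ and $\Pi$ have three properties.
\begin{enumerate}[label=(R\arabic*)]
\item Both are continuous on $\M$.
\item If $M\subset N$, then $\Pi(M)\le\Pi(N)$, and equality implies
$\Gamma(M)=\Gamma(N)$.
\item Inserting $v$ between consecutive elements $u<w$ of a finite menu raises
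$\Pi$ and $\Gamma$ by amounts $P(\tau)$ and $Q(\tau)$ that depend only on the
triple $\tau=(u,v,w)$.
\end{enumerate}
The first two follow from Lemma~\ref{lem:menus}. For the third, a type moves to
$v$ when it prefers $v$ to both $u$ and $w$. By concavity, such a type was
choosing the better of $u$ and $w$.

Call $\tau$ \emph{active} if $P(\tau)>0$. Otherwise $Q(\tau)=0$, by (R2). The
\emph{price} of an active triple is
\[
\rho(\tau)=Q(\tau)/P(\tau),
\]
the emission added per unit of profit when $v$ is disclosed. It may be negative.
Write $z^+=\max\{z,0\}$, and order triples by
\[
(u,v,w)\prec(u',v',w')\quad\text{if}\quad v\le u'\text{ and }w\le v' .
\]
This relation is transitive.

\begin{definition}[Slopes and Hills]
An interval $[a,b]\subset E$ is a \emph{slope} if it contains no active triples
$\tau\prec\tau'$ with $\rho^+(\tau)>\rho^+(\tau')$. It is a \emph{hill} if it
contains no active triples $\tau\prec\tau'\prec\tau''$ with
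$\rho^+(\tau)>\rho^+(\tau')<\rho^+(\tau'')$.
\end{definition}

The regulator should withhold information where its price is highest. On a hill,
one gap is enough to do so.

\begin{lemma}\label{lem:merge}
Let $\Gamma,\Pi$ be any functionals satisfying \textup{(R1)--(R3)}, and let $a<b$
belong to a menu $M$. If $[a,b]$ is a hill, then $M$ is weakly dominated by
\[
M^{s,t}=\bigl(M\setminus(a,b)\bigr)\cup[a,s]\cup[t,b]
\]
for some $a\le s\le t\le b$. If $[a,b]$ is a slope, one can take $t=b$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:merge}.
\end{proof}

\section{Efficient Disclosure Policies}

A \emph{zigzag of order $k$} is a sequence of $2k$ numbers with
\[
z_1>z_2<z_3>z_4<\dots<z_{2k-1}>z_{2k}.
\]
Each index below is the supremum of the orders of certain zigzags. It is zero if
there are none, and it may be infinite.

\subsection{Affine Profits}

Li considers profits $\pi_0(e)-\theta(ae+b)$. The term $\theta b$ only shifts
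$\Pi$ by a constant. For $a\neq0$, taking $-a\theta$ as the type gives the
following form.

\begin{assumption}\label{as:affine}
$\pi(\theta,e)=\theta e-c(e)$ for some function $c$.
\end{assumption}

For a nondegenerate interval $I=[\theta,\theta']\subset\Theta$, the \emph{decay
rate} of $f$ is
\[
r(I)=\frac{f(\theta)-f(\theta')}{F(\theta')-F(\theta)} .
\]
Intervals are \emph{successive} if each ends no later than the next begins. Let
$\kappa(f)$ be the supremum of the orders of zigzags
$r^+(I_1),\dots,r^+(I_{2k})$ along successive intervals.

\begin{theorem}[Pareto Frontier, Affine Profits]\label{thm:affine}
Suppose Assumption~\ref{as:affine} holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\kappa(f)\le k$, every policy is weakly dominated by a menu in $\M_k$.
In particular, every efficient pair is attained with at most $k$ bands.
\item For every $k\ge1$ there are a density with $\kappa(f)=k$, a quadratic $c$,
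and an efficient pair that cannot be attained with fewer than $k$ bands.
\item For a given $f$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item threshold policies attain every efficient pair, for all $\eb$ and $c$
consistent with Assumption~\ref{as:basic};
\item $\kappa(f)=0$;
\item for some $\theta_0$, $f$ is nondecreasing on $[\tl,\theta_0]$, and is
nonincreasing and log-concave on $[\theta_0,\tu]$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:affine}.
\end{proof}

Log-concave densities satisfy (c), so the theorem contains Li's.\footnote{His
uniqueness claim does not need strict log-concavity. Let $\hat e=e_E$, and
suppose $\min\hat e<\eb$, since otherwise all policies are equivalent. Let $t$ be
an efficient threshold and $t<t'<\max\hat e$. If $t'\ge\min\hat e$, a type with
$\hat e=t'$ strictly gains when the threshold rises to $t'$. Otherwise any type
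that chose $t$ strictly gains, and there is such a type because no disclosure is
inefficient. By continuity and full support, $\Pi$ rises strictly. So an
efficient pair has at most one threshold in $[0,\max\hat e]$.}
Part (ii) is a worst-case statement. When $\kappa(f)\ge2$, I do not claim that
every such density needs $\kappa(f)$ bands for some $c$.

\begin{example}
If $f$ is positive and $C^2$, then $r(I)$ is an average of $-f'/f$ over $I$. So
$\kappa(f)$ is at most the number of components of $\{(\ln f)''>0\}$. For
truncated Pareto, lognormal and Student densities, $(-f'/f)^+$ is quasiconcave,
and one band suffices.
\end{example}

\begin{example}
If the firm's private information is its need for outside capital, then $a>0$,
and the normalization reverses the order of types. Condition (c) then asks for
log-concavity only below the mode. Truncated Pareto and lognormal financing needs
therefore call for no bands.
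\end{example}

A regulator with fixed welfare weights can often do with less. For
$\lambda\ge0$, say that $f+\lambda F$ has \emph{at most $k$ troughs} if there are
no $2k+2$ successive intervals across which its increments alternate strictly in
sign, starting with a negative one.

\begin{proposition}\label{prop:weighted}
Suppose Assumption~\ref{as:affine} holds. If $f+\lambda F$ has at most $k$
troughs, then $\lambda\Pi-\Gamma$ has a maximizer in $\M_k$. The densities in
Theorem~\ref{thm:affine}\textup{(ii)} can be chosen so that $f+\lambda F$ has at
most one trough for every $\lambda\ge0$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:weighted}.
\end{proof}

\subsection{General Profits}

I now drop Assumption~\ref{as:affine}. Let $\kappa(\pi,f)$ be the supremum of the
orders of zigzags $\rho^+(\tau_1),\dots,\rho^+(\tau_{2k})$ along active triples
$\tau_1\prec\dots\prec\tau_{2k}$.

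\begin{theorem}[Pareto Frontier, General Profits]\label{thm:general}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\kappa(\pi,f)\le k$, every policy is weakly dominated by a menu in
$\M_{2k}$. In particular, thresholds attain the whole frontier if
$\kappa(\pi,f)=0$.
\item For every $k\ge1$ there is a profit function such that, with uniformly
distributed types, $\kappa(\pi,f)=k$ and some efficient pair cannot be attained
with fewer than $2k$ bands.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:general}.
\end{proof}

In smooth models, the index can be bounded by differentiation.

\begin{proposition}\label{prop:local}
Let $f$ be positive and $C^1$ on $\Theta$, and let $\pi$ be $C^2$ on
$\Theta\times(0,\eb]$. Suppose $\pi_\theta(\theta,y)>\pi_\theta(\theta,x)$
whenever $\theta$ is indifferent between $0<x<y$. Let $D$ be the set of such
pairs with an indifferent type $m(x,y)\in(\tl,\tu)$. On $D$, put
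\[
\ell(x,y)=-\frac{\partial_x\partial_y\bigl[(y-x)F(m)\bigr]}
{f(m)\,\pi_e(m,x)\,m_y}.
\]
If $\ell^+$ has no zigzag of order $k+1$ along any coordinatewise nondecreasing
sequence in $D$, then $\kappa(\pi,f)\le k$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:local}.
\end{proof}

For affine profits $\ell=-f'(m)/f(m)$, which links the two indices.

\begin{corollary}\label{cor:prod}
Let $\pi=\theta R(e)-C(e)$ with $\tl>0$. Suppose $R$ and $C$ are $C^2$ on
$(0,\eb]$, with $R'>0>R''$, $C'>0$, $C''\ge0$, and $C'-C''R'/R''$ nondecreasing.
If $f$ is log-concave, threshold policies attain every efficient pair.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:local}.
\end{proof}

The corollary covers any such revenue $R$ with a linear cost of capital. It also
covers $\pi=\theta e^\beta-e^\gamma$ with $0<\beta<1\le\gamma$.

\appendix
\section*{Appendices}

\section{Proof of Lemma~\ref{lem:merge}}\label{app:merge}

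Among the menus that agree with $M$ outside $(a,b)$ and weakly dominate it, let
$N$ maximize $\Pi$. It exists by compactness. For $a\le s\le t\le b$, put
$N'=N\cup[a,s]$ and $N''=N'\cup[t,b]$. Let $(p_1,q_1)$, $(p_2,q_2)$ and
$(p_3,q_3)$ be the increments of $(\Pi,\Gamma)$ along the respective inclusions
\[
N\subset N',\qquad M^{s,t}\subset N'',\qquad N'\subset N''.
\]
They are continuous in $(s,t)$. Also $p_i\ge0$, and $p_i=0$ implies $q_i=0$.
Passing from $N$ to $M^{s,t}$ changes $(\Pi,\Gamma)$ by
$(p_1+p_3-p_2,\;q_1+q_3-q_2)$.

\paragraph*{Comparing the increments.}
On a hill, whenever all three $p_i$ are positive,
\begin{equation}\label{eq:hill}
q_2^+/p_2\ \ge\ \min\{q_1^+/p_1,\ q_3^+/p_3\}.
\end{equation}
To prove this, approximate $N$, $[a,s]$ and $[t,b]$ by finite subsets, keeping
$0,a,b,\eb$ in the first and the endpoints in the other two. Form the
corresponding $N'$, $N''$ and $N''\setminus(s,t)$. By (R1) it suffices to treat
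these finite menus.

Since $p_2>0$, the set $N\cap(s,t)$ has a least element $x$ and a greatest
element $y$. Carry out each inclusion one point at a time. Then each $(p_i,q_i)$
is a sum of terms $(P(\tau),Q(\tau))$ over triples $\tau=(u,v,w)$ in $[a,b]$.
These triples satisfy
\[
\begin{array}{ll}
v\le s,\quad w\le x & \text{for } i=1,\\
u\ge s,\quad x\le v\le y,\quad w\le t & \text{for } i=2,\\
u\ge y,\quad v\ge t & \text{for } i=3.
\end{array}
\]
So every triple of one group precedes every triple of the next. As $q_i/p_i$ is a
weighted average of prices, there are active $\tau_1\prec\tau_2\prec\tau_3$ with
$\rho(\tau_1)\ge q_1/p_1$, $\rho(\tau_2)\le q_2/p_2$ and
$\rho(\tau_3)\ge q_3/p_3$. This proves \eqref{eq:hill}. On a slope, the same
argument gives $q_2^+/p_2\ge q_1^+/p_1$ whenever $p_1,p_2>0$.

\paragraph*{Placing the gap.}
I look for $(s,t)$ such that
\begin{equation}\label{eq:three}
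p_2=p_1+p_3,\qquad q_2^+p_1\ge q_1^+p_2,\qquad q_2^+p_3\ge q_3^+p_2 .
\end{equation}
For $(z,\xi)\in[a,b]\times[0,1]$, set $s=a+\xi(z-a)$ and $t=b-\xi(b-z)$. Let $Z$
be the compact set of $(z,\xi)$ at which $p_2=p_1+p_3$, that is,
$\Pi(M^{s,t})=\Pi(N)$. As $\xi$ goes from $0$ to $1$, the menu $M^{s,t}$ grows
from a subset of $N$ to a superset. So each $z$-section of $Z$ is a nonempty
interval.

It follows that $Z$ is connected. A partition of $Z$ into two nonempty closed
sets could split no section, and would project to such a partition of $[a,b]$.

On a hill, the two inequalities in \eqref{eq:three} define closed subsets of $Z$.
The first holds when $p_1=0$, in particular at $z=a$. The second holds when
$p_3=0$, in particular at $z=b$. At every other point of $Z$, one of them holds
by \eqref{eq:hill}. By connectedness, both hold at some point. On a slope, any
point of $Z$ with $z=b$ satisfies \eqref{eq:three} and has $t=b$.

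\paragraph*{Dominance.}
Take $(s,t)$ satisfying \eqref{eq:three}. If $p_2=0$, all increments vanish, and
$M^{s,t}$ induces the same pair as $N$. Otherwise, adding the inequalities gives
$q_2^+\ge q_1^++q_3^+$. If $q_2\le0$, then $q_1,q_3\le0$, so $N''$ weakly
dominates $N$ with a strictly higher $\Pi$. This contradicts the choice of $N$.
Hence $q_2\ge q_1+q_3$, and $M^{s,t}$ weakly dominates $N$. \qed

\section{Proof of Theorem~\ref{thm:affine}}\label{app:affine}

Here $c$ is strictly convex, and $U_M$ is a convex function on $\R$ with
$U_M'=e_M$ almost everywhere. The type indifferent between $x<y$ is
$m(x,y)=(c(y)-c(x))/(y-x)$. It increases in both arguments and may lie outside
$\Theta$.

\subsection*{Part (i)}

The main step is Lemma~\ref{lem:iron} below. I first reduce the claim to it.

Partition $\Theta$ into at least two intervals. Let $h$ be affine in $F(\theta)$
on each interval, equal to $f$ at the interior nodes, and equal to $0$ at $\tl$
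and $\tu$. Then $h'=-gf$ for a step function $g$. On an interior interval $I$ we
have $g=r(I)$. On the first interval $g\le r(I)$, and on the last $g\ge r(I)$.

In a zigzag of $g^+$, the first interval can supply only the first term, which is
a high one. The last interval can supply only the last term, which is a low one.
So every zigzag of $g^+$ yields one of $r^+$, and $g^+$ has none of order $k+1$.

Integration by parts gives $\int U_M\,g\,dF=\int e_M\,h\,d\theta$. Therefore
\begin{equation}\label{eq:approx}
\sup_{M\in\M}\Bigl|\int U_M\,g\,dF-\Gamma(M)\Bigr|
\le\eb\int_\Theta|h-f|\,d\theta\longrightarrow0
\end{equation}
as the mesh tends to zero. Fix $M$, and apply Lemma~\ref{lem:iron} with $\mu=F$
along a sequence of such partitions. Any limit point of the resulting menus lies
in $\M_k$ and weakly dominates $M$. \qed

\begin{lemma}\label{lem:iron}
Let $\mu$ be a finite atomless measure on $\Theta$, and let $g$ be a step
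function. Read the values of $g^+$ from left to right on the steps of positive
measure. Suppose no subsequence is a zigzag of order $k+1$. Then for every menu
$M$ there is $N\in\M_k$ with
\[
\int U_N\,d\mu\ge\int U_M\,d\mu
\qquad\text{and}\qquad
\int U_N\,g\,d\mu\le\int U_M\,g\,d\mu .
\]
\end{lemma}

\begin{proof}
By continuity and compactness, assume $M=\{0=x_0<\dots<x_n=\eb\}$. Put
$\sigma_0=-\infty$, $\sigma_n=\infty$, and $\sigma_i=c'(x_i)$ otherwise. The
point $m_i=m(x_{i-1},x_i)$ divides the \emph{cell} $(\sigma_{i-1},\sigma_i)$ into
two parts. Under $M$, types in the left part choose $x_{i-1}$ and types in the
right part choose $x_i$. Subdivide the steps of $g$ at all the points $\sigma_i$
and $m_i$, and discard null steps.

\paragraph*{Ironing.}
Let $N$ be any menu, and put $\Delta=U_N-U_M$. On the left part of cell $i>1$,
set $\omega(\theta)=\theta-\sigma_{i-1}$. There $\Delta$ is convex. Also
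$\Delta(\sigma_{i-1})\le0$, because $M$ contains that type's ideal level. So
$\Delta/\omega$ is nondecreasing. For $i=1$ the same conclusion holds with
$\omega=1$, since $U_M$ is constant there and $U_N$ is nondecreasing.

Suppose two consecutive steps in this left part have values $\gamma>\gamma'$.
Let $W,W'$ be their masses under $\omega\,d\mu$. Merge them into one step with
value $(W\gamma+W'\gamma')/(W+W')$. This changes $\int\Delta g\,d\mu$ by
\[
\frac{WW'}{W+W'}\,(\gamma-\gamma')(\psi'-\psi)\ \ge\ 0,
\]
where $\psi\le\psi'$ are the $\omega\,d\mu$-averages of $\Delta/\omega$ on the two
steps. The merger creates no zigzag of order $k+1$. In any zigzag, the merged
step can be replaced by the first original step if it supplies a high term, and
by the second if it supplies a low term.

Repeat until the values are nondecreasing on each left part. Symmetrically, make
them nonincreasing on each right part, using $\omega=\sigma_i-\theta$, or
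$\omega=1$ if $i=n$. The resulting function $\tilde g$ does not depend on $N$. It
is quasiconcave on every cell, and $\tilde g^+$ has no zigzag of order $k+1$.
Moreover,
\begin{equation}\label{eq:iron}
\int(U_N-U_M)\,g\,d\mu\le\int(U_N-U_M)\,\tilde g\,d\mu
\qquad\text{for all }N\in\M .
\end{equation}

\paragraph*{Cutting.}
Between consecutive steps, $\tilde g^+$ rises, falls or stays level. Group the
falls into maximal runs not interrupted by a rise. There are $j\le k$ runs, since
the values just before and just after each run form a zigzag of order $j$.

Consider a run that is followed by a rise. Take the steps from just before its
last fall to just after the next rise. By quasiconcavity, they do not all lie in
one cell. So some $\sigma_i$ separates two consecutive steps among them, and I
place a cut at $x_i$. If the last run is not followed by a rise, I place its cut
at $\eb$.

This gives points $0=y_0<y_1<\dots<y_j\le\eb$ of $M$. Write
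$\sigma(x_i)=\sigma_i$. On each $(\sigma(y_{l-1}),\sigma(y_l))$, all rises of
$\tilde g^+$ precede all falls. Beyond $\sigma(y_j)$ there are no falls.

\paragraph*{Merging.}
The functionals $\tilde\Pi(N)=\int U_N\,d\mu$ and
$\tilde\Gamma(N)=\int U_N\,\tilde g\,d\mu$ satisfy (R1)--(R3). Inserting $v$
between $u$ and $w$ raises $U_N$ by
\[
\bigl(\pi(\theta,v)-\max\{\pi(\theta,u),\pi(\theta,w)\}\bigr)^+,
\]
which is positive exactly on $(m(u,v),m(v,w))$. So the price of an active triple
is an average of $\tilde g$ over this interval. These intervals are successive
along $\prec$. For triples in $[x_i,x_{i'}]$, they lie in
$(\sigma_i,\sigma_{i'})$.

Hence each $[y_{l-1},y_l]$ is a hill for these functionals, and $[y_j,\eb]$, if
nondegenerate, is a slope. Apply Lemma~\ref{lem:merge} to each in turn. The
result is a menu $N\in\M_j$ that weakly dominates $M$ for
$(\tilde\Gamma,\tilde\Pi)$. Inequality \eqref{eq:iron} completes the proof.
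\end{proof}

\subsection*{Part (ii)}

Take $E=[0,5]$, $\Theta=[3,5]$ and $c(e)=e^2/2$. Relative to full disclosure,
type $\theta$ loses $D_M(\theta)=\frac12\dist(\theta,M)^2$. Let $x_i=3+2^{1-i}$,
and let $G_i=(x_{i+1},x_i)$, with length $2^{-i}$ and midpoint $m_i$. For small
$\delta>0$, let $f_\delta$ be proportional to $\exp(-\int_3^\theta g_\delta)$,
where
\begin{equation}\label{eq:g}
g_\delta=\begin{cases}
0 & \text{on }[3,m_k),\\
\delta^{2i+1} & \text{on }[m_i,m_i+\delta),\quad 1\le i\le k,\\
\delta^{2i+3} & \text{on }[m_i+\delta,m_{i-1}),\quad 1\le i\le k,\\
\delta & \text{on }[m_0,5].
\end{cases}
\end{equation}
This function has $k$ falls, separated by rises, so $\kappa(f_\delta)=k$. Since
$D_M(5)=0$, the profit lost and the emission saved by $M$ are
\[
L_\delta(M)=\int_3^5D_Mf_\delta,\qquad
S_\delta(M)=\int_3^5D_M\,g_\delta f_\delta-D_M(3)f_\delta(3).
\]
As $\delta\to0$, $L_\delta$ converges uniformly to $L_0(M)=\frac12\int_3^5D_M$.
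An interval of length $l$ in $\Theta$ that $M$ misses contributes at least
$l^3/48$ to $L_0$, with equality if it is a gap.

Maximize $S_\delta$ subject to
\[
L_\delta\le\frac1{42}=\frac1{48}\sum_{l\ge0}8^{-l},
\]
breaking ties in favor of profit. This gives an efficient pair. I show that, for
small $\delta$, every menu inducing it has at least $k+1$ gaps. Suppose not. Then
along some sequence $\delta\to0$ there are such menus $N_\delta$, each with at
most $k$ gaps, converging to a menu $N$ with $L_0(N)\le1/42$.

First observe that
\begin{equation}\label{eq:budget}
\text{if $N$ misses $G_0,\dots,G_i$, then it contains $x_0,\dots,x_i$.}
\end{equation}
Indeed, if $x_j\notin N$ with $1\le j\le i$, then $N$ misses
$(x_{j+1},x_{j-1})$. This gives
$48L_0(N)\ge\sum_{l\le j-2}8^{-l}+27\cdot8^{-j}$. The right side exceeds
$\sum_{l\ge0}8^{-l}$, because $27>64/7$.

Next I show by induction that $N$ misses $G_i$ for $i=0,\dots,k$. For $i=0$,
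compare $N_\delta$ with the feasible menu $[0,x_1]\cup\{5\}$. Dividing by
$\delta$ and taking limits gives
$\int_{m_0}^5D_N\ge\int_{m_0}^5\frac12(5-\theta)^2\,d\theta$. The reverse
inequality holds pointwise, so equality holds at $m_0$. Thus $N$ misses $G_0$.

Let $i\ge1$, and suppose $N$ misses $G_0,\dots,G_{i-1}$. By \eqref{eq:budget},
$y_\delta=\min(N_\delta\cap[m_{i-1},5])$ tends to $x_{i-1}$. Put
\[
N'_\delta=[0,x_{i+1}]\cup\{2m_{i-1}-y_\delta\}\cup(N_\delta\cap[y_\delta,5]).
\]
These menus converge to $[0,x_{i+1}]\cup\{x_i,\dots,x_0\}$, for which
$L_0<1/42$. So they are eventually feasible. They satisfy $D_{N'_\delta}(3)=0$,
and $D_{N'_\delta}\ge D_{N_\delta}$ on $[m_{i-1},5]$. The optimality of
$N_\delta$ therefore implies
\[
\int_3^{m_{i-1}}D_{N_\delta}\,g_\delta f_\delta\ \ge\
\int_3^{m_{i-1}}D_{N'_\delta}\,g_\delta f_\delta .
\]
On $[3,m_{i-1})$, the measure $\delta^{-2i-2}g_\delta f_\delta\,d\theta$
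converges weakly to an atom of mass $1/2$ at $m_i$. Hence
$\dist(m_i,N)\ge2^{-i-1}$, and $N$ misses $G_i$.

By \eqref{eq:budget}, the points $m_0,\dots,m_k$ lie in distinct gaps of $N$. The
same is then true of $N_\delta$ for small $\delta$, a contradiction. \qed

\subsection*{Part (iii)}

For $\lambda>0$, the increment of $f+\lambda F$ across $I$ has the sign of
$\lambda-r(I)$. So (b) holds exactly when $f+\lambda F$ is quasiconcave for every
$\lambda>0$.

\paragraph*{Equivalence of (b) and (c).}
Let $J=f\circ F^{-1}$. Its chord slopes are the numbers $-r(I)$. Where $f>0$, we
have $(\ln f)'_+=J'_+\circ F$ whenever either right derivative exists. So on an
interval where $f>0$, concavity of $\ln f$ is equivalent to concavity of $J$.

Under (c), $J(t)+\lambda t$ is nondecreasing and then concave, hence
quasiconcave. This gives (b). Under (b), letting $\lambda\to0$ shows that $f$ is
quasiconcave. To the right of a mode $\theta_0$ we have $r=r^+$, so $J$ is
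concave there. Also $f>0$ on $[\theta_0,\tu)$, by full support. This gives (c).

\paragraph*{Equivalence of (a) and (b).}
Part (i) shows that (b) implies (a). Suppose (b) fails. Then for some $\lambda>0$
and $\theta_1<\theta_2<\theta_3$, the function $h=f+\lambda F$ attains its
minimum over $[\theta_1,\theta_3]$ at $\theta_2$ and at neither endpoint. Put
$V(\theta)=F(\theta)+\lambda\int_{-\infty}^\theta F$. This function is
nondecreasing, vanishes below $\tl$, and has derivative $h$ on $\Theta$.

For $\beta$ slightly above $h(\theta_2)$, the function $G=V-\beta\theta$ satisfies
$G'(\theta_1)>0>G'(\theta_2)$ and $G(\theta_3)>\max_{[\theta_1,\theta_2]}G$. Let
$p\in(\theta_1,\theta_2)$ attain this maximum. Let $q$ be the first point after
$\theta_2$ with $G(q)=G(p)$. The line $L(\theta)=G(p)+\beta\theta$ lies weakly
above $V$ on $[\theta_1,q]$. It touches $V$ at $p$ and $q$, but not at $\theta_1$
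or $\theta_2$.

Choose $\varepsilon>0$ with $(1+\varepsilon)V(\theta_2)<L(\theta_2)$, and set
$\eb=1+\varepsilon$. For the moment, let $c$ be piecewise linear. Its slope is
$-K$ on $[0,\varepsilon]$, then $\theta_1$, then $q$. Place the second kink so
that $m(\varepsilon,\eb)=\theta_2$, and take $K$ so large that $m(0,\eb)<\tl$.

For a menu with finitely many gaps, let $m_M(e)$ equal $m(a,b)$ on each gap
$(a,b)$ and $c'(e)$ elsewhere. Then
\[
U_M(\theta)=-c(0)+\int_E(\theta-m_M(e))^+de,\qquad
\Gamma(M)=\int_E\bigl(1-F(m_M(e))\bigr)de .
\]
Since $\int_Em_M$ does not depend on $M$, the objective $\lambda\Pi-\Gamma$ equals
a constant plus $\int_EV(m_M(e))\,de$.

For the menu $E\setminus(\varepsilon,b)$ with $m(\varepsilon,b)=p$, this integral
is $L(\theta_2)$. For every threshold $t$ it is strictly smaller. If
$t<\varepsilon$, it is at most $(1+\varepsilon)V(\theta_2)$. If
$t\ge\varepsilon$, then on $[\varepsilon,\eb]$ the function $m_M$ takes values in
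$[\theta_1,q]$, has mean $\theta_2$, and equals $\theta_1$ or $\theta_2$ on a set
of positive length.

The choice $e_M=U_M'$ is almost everywhere unique for any continuous $c$. As in
Lemma~\ref{lem:menus}, payoffs are therefore jointly continuous in $M$ and in $c$
under the uniform norm. Since $\M_0$ is compact, the strict comparison survives
when $c$ is replaced by a nearby smooth, strictly convex function. So does
$m(0,\eb)<\tl$, and Assumption~\ref{as:basic} then holds. A maximizer of
$\lambda\Pi-\Gamma$ is efficient, and no threshold induces its pair. Thus (a)
fails. \qed

\section{Proof of Proposition~\ref{prop:weighted}}\label{app:weighted}

Take the step functions $g$ from the proof of Theorem~\ref{thm:affine}(i). Apply
Lemma~\ref{lem:iron} to the measure $|g-\lambda|\,dF$ and the step function
$\sgn(g-\lambda)$. Its hypothesis holds. A zigzag of order $k+1$ would give
$2k+2$ successive intervals on which $g-\lambda$ alternates in sign, starting
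positive. The same would then hold for $r-\lambda$, contrary to the bound on
troughs.

So every menu can be replaced by one in $\M_k$ without raising
$\int U_M(g-\lambda)\,dF$. The first claim follows from \eqref{eq:approx} and
compactness.

The function \eqref{eq:g} passes from above $\lambda$ to weakly below it only at
a fall with $\delta^{2i+3}\le\lambda<\delta^{2i+1}$. At most one $i$ qualifies,
which proves the second claim. \qed

\section{Proofs of Proposition~\ref{prop:local} and Corollary~\ref{cor:prod}}
\label{app:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
On $D$, the function $m$ is $C^2$ with $m_x,m_y>0$, and $\pi_e(m,x)>0$. Off $D$,
set $m=\tl$ if almost all types prefer $y$, and $m=\tu$ if almost all prefer $x$.
Then $m$ is continuous and nondecreasing. Define
\[
A(x,y)=(y-x)F(m),\qquad
B(x,y)=\int\bigl(\pi(\theta,x)-\pi(\theta,y)\bigr)^+dF .
\]
Both vanish on the diagonal and extend continuously to $x=0$. Comparing choices
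from $\{u,v,w\}$ and from $\{u,w\}$ gives
\begin{align*}
Q(\tau)&=A(u,w)-A(u,v)-A(v,w)=-\int_u^v\bigl[A_x(x,w)-A_x(x,v)\bigr]dx,\\
P(\tau)&=B(u,v)+B(v,w)-B(u,w)=\int_u^v\bigl[B_x(x,w)-B_x(x,v)\bigr]dx,
\end{align*}
where
\begin{equation}\label{eq:Ax}
A_x=-F(m)+(y-x)f(m)\,m_x\mathbf 1_D,\qquad
B_x=\int_{\tl}^{m}\pi_e(\theta,x)\,dF .
\end{equation}
Fix $x$ and let $y$ increase. Both functions in \eqref{eq:Ax} are constant before
and after the interval on which $(x,y)\in D$. On that interval,
$B_{xy}=f(m)\pi_e(m,x)m_y>0$ and $-A_{xy}=\ell B_{xy}$. The function $B_x$ is
continuous. The function $A_x$ jumps up where $m$ leaves $\tl$, and down where
$m$ reaches $\tu$.

Consider the rectangle $(u,v)\times[v,w]$ of an active triple. If it contains no
downward jump, it contains a point of $D$ with $\ell\ge\rho(\tau)$. Otherwise the
formulas above would give $Q(\tau)<\rho(\tau)P(\tau)$. Likewise, if it contains
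no upward jump, it contains a point of $D$ with $\ell\le\rho(\tau)$.

If $\tau\prec\tau'$ are both active, then $m(v,w)>\tl$ and $m(u',v')<\tu$. So the
rectangle of $\tau'$ has no upward jump, and that of $\tau$ has no downward jump.
In a zigzag, no high term is last and no low term is first. Each triple can
therefore be replaced by a point of its rectangle, to give a zigzag of $\ell^+$
of the same order. These points are coordinatewise nondecreasing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prod}]
Suppose first that $f$ is smooth and positive, so that $g=-f'/f$ is
nondecreasing. The ratio $\ell=-A_{xy}/B_{xy}$ is unaffected by an increasing
change of coordinates on $E$. Use $z=R(e)$, and put $\phi=R^{-1}$ and
$c=C\circ\phi$. Both are strictly convex, and
\[
\phi''/c''=1/(C'-C''R'/R'')
\]
is positive and nonincreasing.

In these coordinates, $m$ is the chord slope of $c$ over $[x,y]$. Let $n$ be the
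chord slope of $\phi$. Then $A=(y-x)\,nF(m)$, $B_{xy}=(y-x)f(m)m_xm_y$ and
$(y-x)m_{xy}=m_y-m_x$. Differentiating $A$ gives
\[
\ell=n\,g(m)-\frac{n_x}{m_x}-\frac{n_y}{m_y}.
\]
The two ratios are averages of $\phi''/c''$ over $[x,y]$, with respective weights
$(y-z)c''(z)$ and $(z-x)c''(z)$. Raising $x$ or $y$ shifts each weight up in the
likelihood-ratio order. So both ratios are positive and nonincreasing.

Where $\ell>0$ we have $g(m)>0$, and from such a point on $n\,g(m)$ is
nondecreasing. Hence $\ell^+$ is nondecreasing. Proposition~\ref{prop:local} and
Theorem~\ref{thm:general}(i) show that every menu is weakly dominated by a
threshold.

For a general log-concave $f$, convolve it with a Gaussian density, restrict to
$\Theta$ and normalize. Convolution preserves log-concavity (Pr\'ekopa, 1973).
These densities converge to $f$ in $L^1$ as the variance vanishes, so payoffs
converge uniformly on $\M$. Compactness of $\M_0$ finishes the proof.
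\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

\subsection*{Part (i)}

By density and compactness, it suffices to treat menus with finitely many gaps.
Suppose such a menu has more than $2k$ bands. Let
$(a_1,b_1),\dots,(a_{2k+1},b_{2k+1})$ be the first $2k+1$ of them. If
$[a_{2i-1},b_{2i}]$ is a hill for some $i\le k$, or if $[a_{2k+1},\eb]$ is a
slope, then Lemma~\ref{lem:merge} gives a weakly dominating menu with fewer
bands.

One of these cases must occur. Otherwise the $k+1$ intervals supply, in the order
$\prec$, $k$ high-low-high patterns of $\rho^+$ and then one high-low pattern.
Keeping the larger of each two adjacent high terms leaves a zigzag of order
$k+1$. So bands can be removed until at most $2k$ remain. \qed

\subsection*{Part (ii)}

Let $\eb=17k$, and let $f$ be uniform on $\Theta=[9k,17k]$. Put $b_i=9k+8i-4$ for
$i=1,\dots,k$, and $\varphi(z)=\min_i|z-b_i|$. Let $\omega$ be a smooth positive
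function on $\R$, to be chosen below. For $x\le y$, write $z=(x+y)/2$ and
$s=(y-x)/2$, and define
\[
\chi(x,y)=\omega(z)\,s\,\bigl(\varphi(z)-s/2\bigr),\qquad
K(a,b)=\iint_{a\le x\le y\le b}\chi\,dx\,dy .
\]
Thus $K_{xy}=-\chi$. With $H''=\omega\varphi$, integration gives
$K(x,y)=(y-x)J(z,s)$, where
\[
J(z,s)=\int_{-1}^1\bigl[H(z+st)-H(z)\bigr]dt
-\frac{|s|^3}{6}\int_{-1}^1\omega(z+st)(1-|t|)^3dt .
\]
This formula defines a $C^2$ function on $\R^2$. It is even in $s$ and vanishes
at $s=0$.

\paragraph*{The profit function.}
Let $\varepsilon>0$ be small. For $(\theta,e)\in E^2$, let $S(\theta,e)$ be the
unique $s\in[-2\eb,2\eb]$ solving
\[
\theta=e-s+\varepsilon J(e-s,s).
\]
By the implicit function theorem, $S\to e-\theta$ in $C^2$ as $\varepsilon\to0$.
Set
\[
\pi(\theta,e)=-\omega(\theta)S(\theta,e)^2 .
\]
For small $\varepsilon$, this function is $C^2$ and strictly concave in $e$, with
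its peak at $e=\theta$. Since $\tl>\eb/2$, it satisfies
$\pi(\theta,0)<\pi(\theta,\eb)$.

The difference $\pi(\theta,y)-\pi(\theta,x)$ is a positive multiple of
$-S(\theta,x)-S(\theta,y)$, which has a positive derivative in $\theta$. It
vanishes at
\[
m(x,y)=z+\varepsilon J(z,s)\in(x,y),
\]
where $S(m,y)=s=-S(m,x)$. So Assumption~\ref{as:basic} and the smoothness and
crossing hypotheses of Proposition~\ref{prop:local} hold.

\paragraph*{The index.}
On $D$, we have $-A_{xy}=\varepsilon f\chi$ and
$\pi_e(m,x)=2\omega(m)\,s\,S_e(m,x)$. Hence
\[
\ell(x,y)=\varepsilon\bigl(\varphi(z)-s/2\bigr)\cdot
\frac{\omega(z)}{2\,\omega(m)\,S_e(m,x)\,m_y}.
\]
The last factor tends to $1$ in $C^1$ on $\{0\le x\le y\le\eb\}$. Both partial
derivatives of $\varphi(z)-s/2$ are at least $1/4$ where $\varphi'(z)=1$, and at
most $-1/4$ where $\varphi'(z)=-1$.

For small $\varepsilon$, the displayed expression therefore rises and falls with
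$\varphi(z)$ along any coordinatewise nondecreasing polygonal path. As $\varphi$
falls on only $k$ intervals, there is no zigzag of order $k+1$. By
Proposition~\ref{prop:local}, $\kappa(\pi,f)\le k$.

\paragraph*{Emissions.}
Relative to full disclosure, a gap $(a,b)$ saves emissions
\[
A(a,b)-\int_a^bF=-\int_a^b\bigl[A_x(x,b)-A_x(x,x+)\bigr]dx .
\]
Here $A_x$ has no downward jump, and it has an upward jump only if $a<\tl<b$.
Summing over gaps gives
\begin{equation}\label{eq:saving}
\frac{\Gamma(E)-\Gamma(M)}{\varepsilon f}\ \le
\sum_{\text{gaps }(a,b)}\ \iint_{a\le x\le y\le b,\ m>\tl}\chi\,dx\,dy,
\end{equation}
with equality if $\tl\in M$. Write $\delta_M(z)=\dist(z,M)$. As
$\varepsilon\to0$, the right side converges, uniformly in $M$, to
\[
\Psi(M)=\int_\Theta\omega(z)
\Bigl(\varphi(z)\,\delta_M(z)^2-\tfrac13\delta_M(z)^3\Bigr)dz .
\]

Now let $\omega(z)\,dz$ approximate, on $\Theta$, unit atoms at the $2k$ points
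$b_i\pm1$. Then $\Psi$ is uniformly close to the sum of
$\delta_M^2-\delta_M^3/3$ over those points. Each term is uniquely maximized at
$\delta_M=2$. The menu $E\setminus\bigcup_i(b_i-3,b_i+3)$ maximizes all the terms
and contains $\tl$. Choose $\omega$ sufficiently concentrated, and then
$\varepsilon$ sufficiently small. By \eqref{eq:saving}, every menu $N$ that
minimizes $\Gamma$ then satisfies
\[
|\delta_N(b_i\pm1)-2|<1/2\qquad\text{for all }i .
\]

\paragraph*{Counting gaps.}
These inequalities force $N$ to have a gap around each $b_i$, with endpoints
within $1/2$ of $b_i\pm3$. The set
$\Theta\setminus\bigcup_i[b_i-\frac72,b_i+\frac72]$ consists of $k+1$ intervals on
which $\varphi>0$. None of them is contained in $N$, since deleting a short
subinterval $(a,b)$ would lower $\Gamma$ by $\varepsilon fK(a,b)>0$. Each
therefore meets a further gap, and these gaps are distinct.

So every minimizer of $\Gamma$ has at least $2k+1$ gaps. The efficient pair with
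the lowest emission thus needs $2k$ bands. By part (i), $\kappa(\pi,f)=k$. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Alonso, R., and N. Matouschek (2008). Optimal delegation.
\emph{Review of Economic Studies} 75, 259--293.
\item Amador, M., and K. Bagwell (2013). The theory of optimal delegation with an
application to tariff caps. \emph{Econometrica} 81, 1541--1599.
\item Amador, M., K. Bagwell, and L. Carpizo (2025). Generalized delegation.
Working paper.
\item Ayer, M., H. D. Brunk, G. M. Ewing, W. T. Reid, and E. Silverman (1955). An
empirical distribution function for sampling with incomplete information.
\emph{Annals of Mathematical Statistics} 26, 641--647.
\item Kleiner, A. (2022). Optimal delegation in a multidimensional world.
arXiv:2208.11835.
\item Kolotilin, A., H. Li, and A. Zapechelnyuk (2024). On monotone persuasion.
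arXiv:2412.14400.
\item Kolotilin, A., T. Mylovanov, and A. Zapechelnyuk (2022). Censorship as
optimal persuasion. \emph{Theoretical Economics} 17, 561--585.
\item Kolotilin, A., and A. Zapechelnyuk (2019). Persuasion meets delegation.
arXiv:1902.02628.
\item Li, S. (2024). Optimal design of climate disclosure policies: Transparency
versus externality. arXiv:2402.11961.
\item Myerson, R. (1981). Optimal auction design.
\emph{Mathematics of Operations Research} 6, 58--73.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions.
\emph{Acta Scientiarum Mathematicarum} 34, 335--343.
\item Xiao, P. (2024). Incentivizing agents through ratings. arXiv:2407.10525.
\item Zapechelnyuk, A. (2020). Optimal quality certification.
\emph{American Economic Review: Insights} 2, 161--176.
\end{list}

\end{document}
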